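\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\s{\mathfrak s}
\newcommand\ug{\mathfrak u}
\newcommand\rg{\mathfrak r}
\newcommand\dg{\mathfrak d}
\newcommand\pg{\mathfrak p}
\newcommand\so{\mathfrak{so}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The isometry group of a pseudo-Riemannian nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Wolf, a Riemannian nilmanifold is the nilradical of its isometry group. This fails for indefinite metrics, and for that reason geodesic orbit nilmanifolds have been studied only relative to groups of the form $N\rtimes H$. We find the form that Wolf's theorem takes in arbitrary signature and arbitrary nilpotency step. On a simply connected pseudo-Riemannian nilmanifold all Killing fields are complete, every connected semisimple group of isometries has a fixed point, and the orbits of the nilradical of the isometry group are coisotropic. Their codimension is therefore at most the index of the metric, and this bound is sharp. The nilradical is transitive if the derived algebra is nondegenerate, and it is simply transitive exactly when the isotropy representation is completely reducible. The method applies to all unimodular Lie groups and extends the Gordon--Wilson theorem on solvmanifolds. As an application, Gordon's $2$-step theorem holds in every signature, relative to the full isometry group, for geodesic orbit nilmanifolds with no invariant null distribution.
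\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{s:intro}

A connected pseudo-Riemannian manifold $M$ is a \emph{nilmanifold} if some connected nilpotent subgroup $N$ of its isometry group $I(M)$ is transitive on it. For definite metrics, a theorem of Wolf \cite[Theorem~4.2]{Wo} (see also \cite{Wi}) reduces the geometry of $M$ to algebra. It says that $N$ is the nilradical of $I(M)$, that $N$ acts simply transitively, and that $I(M)=N\rtimes H$, where $H$ is the group of isometric automorphisms of $N$. Gordon and Wilson \cite{GW} obtained an analogue for unimodular solvable groups, and Kivioja and Le Donne \cite{KL} for left-invariant distances. In all these results the isotropy group is compact.

For indefinite metrics each assertion of Wolf's theorem can fail. Del Barco and Ovando \cite[Section~3]{dBO} found a $4$-dimensional Lorentz nilmanifold on which the nilradical of $I(M)$ is not even transitive. Moreover, a nilmanifold can be geodesically incomplete \cite{Gue}, so it is not clear that its Killing fields generate isometries. The positive results in the literature concern special classes, such as $2$-step groups with nondegenerate centre \cite{CP,dBO} and compact homogeneous spaces \cite{BG}. We know of no earlier structure theorem for $I(M)$ that covers all nilmanifolds.

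This gap has shaped the theory of \emph{geodesic orbit} ($GO$) manifolds, those in which every geodesic is an orbit of a $1$-parameter group of isometries. Gordon \cite[Theorem~2.2]{Gor} proved that a Riemannian $GO$ nilmanifold is at most $2$-step nilpotent. Her theorem has been extended, under a nondegeneracy condition on $[\n,\n]$, to index one by Nikolayevsky and Wolf \cite{NW} and to index two by Chen, Nikolayevsky, Wolf and Zhang \cite{CNWZ}. Index three was recently treated by Chen, Zhang and Zhu \cite{CZZ}. These papers, as well as \cite{CWZ,LRV}, require the $1$-parameter groups to lie in $N\rtimes H$, with $H$ acting by automorphisms. The introduction of \cite{CNWZ} gives the failure of Wolf's theorem as a reason for this restriction.

Here we determine what remains of Wolf's theorem in signature $(p,q)$. Throughout, $M$ is connected and simply connected. We write $G$ for the identity component of $I(M)$, $H$ for the stabiliser in $I(M)$ of a point $o$, and $U$ for the \emph{nilradical} of $G$, its largest connected nilpotent normal subgroup. We suppose that $G$ has a connected transitive subgroup $N$ of one of two kinds:
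\begin{enumerate}[label=(\roman*)]
\item $N$ is nilpotent;
\item $N$ is unimodular and simply transitive.
\end{enumerate}
In case (ii), $M$ is a unimodular Lie group with a left-invariant metric. In neither case do we assume that $M$ is geodesically complete or that it is a reductive homogeneous space.

Our first theorem, proved in Section~\ref{s:levi}, controls the semisimple part of $G$.

\begin{theorem}\label{th:levi}
Let $M$ be a simply connected pseudo-Riemannian manifold with a transitive group $N$ as in \emph{(i)} or \emph{(ii)}.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Every Killing field on $M$ is complete, and $H$ is a real algebraic group. Every isometry between connected open subsets of two such manifolds extends to a global isometry.
\item The dimension of a Levi factor of $G$ is the sum of the dimensions of Levi factors of $N$ and of $H$. The same holds for their complex ranks.
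\item Suppose that $N$ is solvable. Then the radical of $G$ is transitive, and every connected semisimple subgroup of $G$ has a fixed point. If in addition the isotropy representation is completely reducible, then $I(M)=R\rtimes H$ for a simply transitive solvable normal subgroup $R$.
\end{enumerate}
\end{theorem}

For definite metrics, part (c) is due to Gordon and Wilson \cite{GW}.

Section~\ref{s:nil} contains the proof of our main result. A submanifold is \emph{coisotropic} if its tangent spaces contain their orthogonal complements. We write $\n$ for the Lie algebra of $N$ and $\n'=[\n,\n]$. If $N$ is simply transitive, we identify $\n$ with $T_oM$. We denote by $S_+$ the nilpotent part of an Iwasawa decomposition of a Levi subgroup of $G$.

\begin{theorem}\label{th:nil}
Let $M$ be a simply connected pseudo-Riemannian nilmanifold of signature $(p,q)$, and let $N\subset G$ be a connected transitive nilpotent subgroup.
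\begin{enumerate}[label=\emph{(\alph*)}]
\item The orbits of $U$ are coisotropic, and so have codimension at most $\min(p,q)$. If $N$ is simply transitive, then $T_o(U\cdot o)\supset\n'+(\n')^\perp$. In particular, $U$ is transitive when $\n'$ is nondegenerate.
\item The group $U$ is simply transitive if and only if the isotropy representation is completely reducible. In that case $I(M)=U\rtimes H$, and $H$ is the group of all isometric automorphisms of $U$.
\item Suppose that $U$ is transitive. Then $N$ is conjugate to a subgroup of the nilpotent group $US_+$, so all maximal connected transitive nilpotent subgroups are conjugate. If $N$ is simply transitive, then every isometry of $M$ is polynomial in the exponential coordinates of $N$.
\end{enumerate}
\end{theorem}

When $q=0$, the group $H$ is compact and $S_+$ is trivial. Then (b) and (c) give $N=U$, which is Wolf's theorem. The bound in (a) is attained for every value of the index (Subsection~\ref{ss:sharp}). In (b) one cannot replace $U$ by $N$, because the Heisenberg group acts simply transitively on Minkowski $3$-space. For the given group $N$ we have the following test, which can be checked in the metric Lie algebra.

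\begin{corollary*}
Let $N$ be a simply connected nilpotent Lie group with a left-invariant metric of any signature. Suppose that $\n'$ is nondegenerate and that the algebra of skew-symmetric derivations acts completely reducibly on $\n$. Then $N=U$, and every isometry fixing the identity is an automorphism.
\end{corollary*}

In Section~\ref{s:go} we return to the $GO$ property, now relative to the \emph{full} isometry group. A distribution is called \emph{null} if it is nonzero and totally isotropic.

\begin{theorem}\label{th:go}
Let $M$ be a simply connected $GO$ manifold of any signature. Suppose that $M$ is a nilmanifold, or a unimodular solvable Lie group with a left-invariant metric.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The normal spaces of the orbits of $U$ are totally isotropic and are spanned by parallel vector fields. Thus $U$ is transitive unless $M$ has a nonzero parallel null vector field.
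\item If the isotropy representation is completely reducible, then $U$ is simply transitive and $M$ is geodesic orbit relative to $U\rtimes H$.
\item If $M$ has no $G$-invariant null distribution, then $U$ is simply transitive and is abelian or $2$-step nilpotent.
\end{enumerate}
\end{theorem}

By (b), when the isotropy is completely reducible, the standing hypothesis of \cite{NW,CNWZ,CZZ} holds automatically for $U$, and the theorems of those papers apply. In general the hypothesis is a real restriction. In Subsection~\ref{ss:wave} we give Lorentz and trans-Lorentz $GO$ metrics with definite derived algebra on groups of arbitrarily high step. We do not classify the $GO$ nilmanifolds whose isotropy is not completely reducible.

The starting point of the proofs is that a certain determinant of Killing fields is constant. This forces $N$ to remain transitive after complexification, and the topology of complex Lie groups then takes the place of compactness of $H$. The first idea goes back to the theory of flat affine structures \cite{Hel,GH}, and the use of topology to study factorisations of Lie groups goes back to Onishchik \cite{On}.

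\section{Proof of Theorem 1: $N$ remains transitive after complexification}\label{s:levi}

Let $m=\dim M$, and let $\g$ be the Lie algebra of \emph{all} Killing fields on $M$. We choose the sign of the bracket so that $\n$ is a subalgebra of $\g$. Let $\h$ consist of the fields that vanish at $o$. Then $\g=\n+\h$ and $\g/\h=T_oM$. The action of $\h$ on $\g/\h$ is skew-symmetric. It is faithful because a Killing field is determined by its $1$-jet at a point.

For $\F=\br$ or $\bc$, let $G_\F$, $N_\F$ and $H_\F$ be the simply connected Lie groups with Lie algebras $\g_\F=\g\otimes\F$, $\n_\F$ and $\h_\F$.

\begin{lemma}\label{l:trans}
For every $z\in G_\F$ we have $\n_\F+\Ad(z)\h_\F=\g_\F$.
\end{lemma}

\begin{proof}
Let $\omega\in\Lambda^m\g^*$ be the pull-back of a volume form on $\g/\h$. Its kernel is $\h$. Since $\h$ acts on $\g/\h$ with zero trace, $\h\cdot\omega=0$. The restriction $\omega_0\in\Lambda^m\n^*$ of $\omega$ is nonzero because $\g=\n+\h$. Let $V\subset\Lambda^m\n^*$ be the span of the forms
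\[
X_1\cdots X_k\cdot\omega_0,\qquad k\ge1,\quad X_i\in\n .
\]
We claim that $\omega_0\notin V$. In case (ii), $\dim\n=m$ and $\n$ is unimodular, so $V=0$. In case (i), $\n$ acts on $\Lambda^m\n^*$ by nilpotent endomorphisms. If $\omega_0$ belonged to $V$, we would have $\n\cdot V=V\ne0$, contrary to Engel's Theorem.

Choose $w\in\Lambda^m\n$ annihilated by $V$ and such that $\omega_0(w)=1$. The function $\Phi(z)=(z\cdot\omega)(w)$ is analytic on $G_\F$. For $X\in\n_\F$ and $A\in\h_\F$ we have
\[
\Phi(\exp X\exp A)=(\exp X\cdot\omega_0)(w)=1 .
\]
The elements $\exp X\exp A$ cover a neighbourhood of the identity, so $\Phi\equiv1$. Hence for every $z$ the $m$-form $z\cdot\omega$ has nonzero restriction to $\n_\F$. Its kernel $\Ad(z)\h_\F$ has codimension $m$, so $\n_\F$ maps onto $\g_\F/\Ad(z)\h_\F$.
\end{proof}

\begin{lemma}\label{l:fact}
{\ }
\begin{enumerate}[label=\emph{(\alph*)}]
\item The space $G_\F$ is homotopy equivalent to $N_\F\times H_\F$.
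\item The image of $H_\br$ in $G_\br$ is closed, and the quotient of $G_\br$ by it is $M$. The resulting action of $G_\br$ on $M$ induces the Killing fields in $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_\F\times H_\F$ act on $G_\F$ by $(x,y)\cdot z=xzy^{-1}$, through the natural homomorphisms. By Lemma~\ref{l:trans} all orbits are open, so the action is transitive. The stabiliser $C$ of the identity is connected because $G_\F$ is simply connected. Its Lie algebra is the diagonal copy of $\n_\F\cap\h_\F$.

In case (ii), $C$ is trivial. In case (i), $C$ covers its projection $C_1\subset N_\F$. As a connected subgroup of a simply connected nilpotent group, $C_1$ is closed and contractible, so $C\cong C_1$. In both cases $N_\F\times H_\F\to G_\F$ is a fibre bundle with contractible fibre. This proves (a).

Now let $\F=\br$, with $C_1$ trivial in case (ii). Since $M$ is simply connected, the stabiliser of $o$ in $N_\br$ is connected, and so it equals $C_1$. The map $(x,y)\mapsto xC_1$ descends to a submersion
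\[
G_\br=(N_\br\times H_\br)/C\longrightarrow N_\br/C_1=M,
\]
whose fibres are the left cosets of the image of $H_\br$. Thus $G_\br$ acts on $M$, extending the action of $N_\br$. For $K\in\g$ and $x\in N_\br$, the Killing field $K$ and the field induced by this action take the same value $x_*(\Ad(x^{-1})K+\h)$ at $x\cdot o$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:levi}]
(a) By Lemma~\ref{l:fact}(b), all Killing fields are complete. Hence $\g$ and $\h$ are the Lie algebras of $G$ and $H$.

Let $M_1$ be a second manifold of the same kind, with data $\g_1,\h_1,o_1$. Let $\alpha:\g\to\g_1$ be an isomorphism that maps $\h$ onto $\h_1$ and induces a linear isometry of the quotients. Integrating $\alpha$ and using Lemma~\ref{l:fact}(b), we obtain an equivariant diffeomorphism $M\to M_1$. It is isometric at $o$, and hence everywhere. Taking $M_1=M$ we see that $\Ad$ identifies $H$ with the algebraic group
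\begin{equation}\label{eq:H}
\{\alpha\in\Aut(\g):\ \alpha\h=\h\text{ and $\alpha$ acts orthogonally on }\g/\h\}.
\end{equation}

Next let $\varphi$ be an isometry from a connected open subset of $M$ to an open subset of $M_1$. We may assume that $\varphi(o)=o_1$. On a simply connected real analytic pseudo-Riemannian manifold, every Killing field on a connected open set extends globally \cite{No,Am}. So $\varphi$ induces an isomorphism $\alpha$ as above. The corresponding global isometry has the same $1$-jet at $o$ as $\varphi$, and therefore extends $\varphi$.

(b) A simply connected complex Lie group is homotopy equivalent to a compact real form of its Levi subgroup. If the Levi subgroup has complex dimension $d$ and rank $r$, the compact form is a closed orientable $d$-manifold whose Betti numbers add up to $2^r$. Now apply Lemma~\ref{l:fact}(a) with $\F=\bc$, and the K\"unneth formula.

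(c) Let $\s$ be a Levi subalgebra of $\h$. It meets the radical $\rg$ of $\g$ trivially, and by (b) it has the dimension of $\g/\rg$. So
\begin{equation}\label{eq:levi}
\g=\s\oplus\rg,\qquad \s\subset\h .
\end{equation}
Hence the radical is transitive. By Malcev's Theorem every semisimple subalgebra of $\g$ is conjugate into $\s$, which gives the fixed point.

Let $\ug$ be the Lie algebra of $U$. As $[\g,\rg]\subset\ug$, equation~\eqref{eq:levi} gives
\begin{equation}\label{eq:der}
[\g,\g]\subset\s+\ug\subset\h+\ug .
\end{equation}
Suppose that the isotropy representation is completely reducible. It is a faithful rational representation of the group~\eqref{eq:H}, so that group is reductive. The trace form of a reductive linear algebraic group is nondegenerate. Therefore the Killing form of $\g$ is nondegenerate on $\h$.

Let $\rg_0$ be the orthogonal complement to $\h$ relative to the Killing form. It is an $H$-invariant complement to $\h$, and it contains $\ug$. By~\eqref{eq:der},
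\[
[\h,\rg_0]\subset\rg_0\cap(\h+\ug)=\ug .
\]
Thus $\rg_0/\ug$ commutes with $\s$ in $\g/\ug=\s\oplus(\rg/\ug)$, and so lies in the centre $\rg/\ug$. It follows that $\rg_0$ is a solvable ideal. The corresponding connected subgroup $R$ is transitive with discrete stabiliser. As $M$ is simply connected, $R$ is simply transitive. Since $H$ normalises $R$, we get $I(M)=R\rtimes H$.
\end{proof}

\begin{remark}
Unimodularity cannot be omitted. The nonabelian $2$-dimensional group is isometric, for one left-invariant metric, to the hyperbolic plane, where (c) fails. For another it is a half of the Minkowski plane, where (a) fails.
\hfill$\diamondsuit$
\end{remark}

\begin{remark}
By (a), a locally symmetric left-invariant metric on a simply connected unimodular group is globally symmetric, and hence geodesically complete. For flat metrics this is due to Aubert and Medina \cite{AM}.

By (b), a unimodular group of dimension $m\ge2$ can have a left-invariant metric of nonzero constant curvature, in any signature, only if it is simple and $m=3$. Indeed, here $\g_\bc=\so(m+1,\bc)$ and $\h_\bc=\so(m,\bc)$. For $m=2$ the group would have a $3$-dimensional Levi factor, and for $m\ge3$ it must be semisimple of rank at most one. Lorentz groups of constant curvature are studied in \cite{Bou}.
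\hfill$\diamondsuit$
\end{remark}

\section{Proof of Theorem 2: the orbits of the nilradical are coisotropic}\label{s:nil}

From now on $N$ is solvable, and $\s\subset\h$ is a Levi subalgebra of $\g$ as in~\eqref{eq:levi}. We take $S_+$ inside the corresponding subgroup and write $\s_+$ for its Lie algebra. We put
\[
W=T_o(U\cdot o)=(\ug+\h)/\h .
\]
As $U$ is normal, $W$ is $H$-invariant and $G$ permutes the orbits of $U$ transitively. Since $H$ has finitely many components, $T_oM$ is completely reducible under $H$ if and only if it is so under $\h$. We call $X\in\g$ \emph{ad-nilpotent} if $\ad X$ is nilpotent on all of $\g$.

\begin{lemma}\label{l:adnil}
Every ad-nilpotent element lies in $\s+\ug$, and so its value at $o$ lies in $W$. If a subalgebra $\n_1$ consists of ad-nilpotent elements, then so does $\n_1+\ug$, and $\n_1$ is conjugate into $\s_++\ug$.
\end{lemma}

\begin{proof}
Take a composition series of the $\g$-module $\g_\bc$. On each factor, $\s$ acts with zero trace and $\rg$ acts by scalars. The nilradical $\ug$ consists of those elements of $\rg$ for which all these scalars vanish. If $X=X_1+X_2$ is ad-nilpotent, with $X_1\in\s$ and $X_2\in\rg$, then taking traces on the factors gives $X_2\in\ug$.

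Since $\ug$ acts trivially on the factors, $\n_1+\ug$ acts nilpotently on $\g$. The projection of $\n_1$ to $\s$ is a subalgebra of nilpotent elements. Such a subalgebra is conjugate into $\s_+$ by an inner automorphism of $\s$ \cite[Theorem~2.1]{M2}.
\end{proof}

\subsection{The orbits of $U$}

\begin{lemma}\label{l:fixed}
The algebra $\h$ acts trivially on $T_oM/W$ and on $W^\perp$. Suppose that every $\h$-fixed vector of $T_oM$ lies in $W$. Then $W^\perp\subset W$. If moreover $T_oM$ is completely reducible, then $U$ is simply transitive.
\end{lemma}

\begin{proof}
By~\eqref{eq:der}, $\h$ acts trivially on $T_oM/W=\g/(\h+\ug)$, and hence on the dual module $W^\perp$. The inclusion $W^\perp\subset W$ now follows from the assumption.

Suppose that $T_oM$ is completely reducible. An invariant complement to $W$ is isomorphic to $T_oM/W$, so it consists of fixed vectors and must be zero. Thus $U$ is transitive. The ideal $\ug\cap\h$ of $\h$ acts on $T_oM$ by nilpotent endomorphisms. By Engel's Theorem, its common kernel in any irreducible summand is nonzero. That kernel is $\h$-invariant, so it is the whole summand. Hence $\ug\cap\h=0$. As $M$ is simply connected, $U$ is simply transitive.
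\end{proof}

For the rest of this section $N$ is nilpotent.

\begin{lemma}\label{l:key}
Every $\h$-fixed vector of $T_oM$ lies in $W$.
\end{lemma}

\begin{proof}
Write the vector as $X+\h$ with $X\in\n$. As it is fixed, $[X,\h]\subset\h$. So $\ad X$ induces an endomorphism $\theta$ of $\g/\h=\n/(\n\cap\h)$, and $\theta$ is nilpotent because $\n$ is. Regard $\h$ as a subalgebra of $\mathfrak{gl}(\g/\h)$. Then $\ad X$ acts on $\h$ as the commutator with $\theta$, which is also nilpotent. Thus $X$ is ad-nilpotent, and Lemma~\ref{l:adnil} applies.
\end{proof}

\begin{lemma}\label{l:weights}
If $N$ is simply transitive, then every element of $\n'+(\n')^\perp$ is ad-nilpotent.
\end{lemma}

\begin{proof}
We must show that each weight $\lambda:\n\to\bc$ of $\n$ on $\g_\bc$ vanishes on $\n'+(\n')^\perp$. It vanishes on $\n'$, being a character. Choose $K\ne0$ in $\g_\bc$ with $[X,K]=\lambda(X)K$ for all $X\in\n$. Write $K=Y+A$, with $Y\in\n_\bc$ and $A\in\h_\bc$, and regard $A$ as a skew-symmetric endomorphism of $\n_\bc$. Reducing modulo $\h_\bc$ gives
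\begin{equation}\label{eq:weight}
AX=[X,Y]-\lambda(X)Y,\qquad X\in\n .
\end{equation}
In particular $Y\ne0$, for otherwise $K=0$. For $X\in(\n')^\perp$ we obtain
\[
0=\<AX,X\>=-\lambda(X)\<Y,X\> .
\]
So one of the linear forms $\lambda$ and $\<Y,\cdot\>$ vanishes identically on $(\n')^\perp$.

If it is the second, then $Y\in\n'_\bc$, and by~\eqref{eq:weight} the image of $A$ lies in $\n'_\bc$. Being skew-symmetric, $A$ then annihilates $(\n')^\perp$. Now~\eqref{eq:weight} gives $[X,Y]=\lambda(X)Y$ for $X\in(\n')^\perp$. As $\n$ is nilpotent, $\lambda(X)=0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nil}\emph{(a)} and \emph{(b)}]
By Lemmas~\ref{l:fixed} and~\ref{l:key} we have $W^\perp\subset W$. So $W^\perp$ is totally isotropic, and the codimension of $W$ is at most $\min(p,q)$. The rest of (a) follows from Lemmas~\ref{l:weights} and~\ref{l:adnil}.

If the isotropy representation is completely reducible, then $U$ is simply transitive by Lemmas~\ref{l:fixed} and~\ref{l:key}. As $U$ is normal in $I(M)$, we have $I(M)=U\rtimes H$. Under the identification $U=M$, the action of $H$ on $M$ is its action on $U$ by conjugation. So $H$ is exactly the group of isometric automorphisms of $U$.

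Conversely, let $U$ be simply transitive, so that $\g=\h\ltimes\ug$. Let $\h_u$ be the Lie algebra of the unipotent radical of the group~\eqref{eq:H}. Then $\h_u+\ug$ is an ideal of $\g$, and it is nilpotent by Lemma~\ref{l:adnil}. Hence $\h_u\subset\ug\cap\h=0$. So $H$ is reductive, and $T_oM$ is completely reducible.
\end{proof}

\begin{remark}
Lemmas~\ref{l:trans}--\ref{l:weights} remain valid, with the same proofs, when $\g$ is replaced by any subalgebra containing $\n$. So if a connected group of isometries contains a transitive nilpotent subgroup and has completely reducible isotropy, then it is the semidirect product of its nilradical and its isotropy group.
\hfill$\diamondsuit$
\end{remark}

\subsection{Transitive nilpotent subgroups}

\begin{lemma}\label{l:unip}
If $U$ is transitive, then every element of $\n$ is ad-nilpotent.
\end{lemma}

\begin{proof}
We have $\g=\ug+\h$. By~\eqref{eq:H}, $\ad\h$ is an algebraic subalgebra of $\mathfrak{gl}(\g)$. Write $\h=\mathfrak l\ltimes\h_u$, where $\mathfrak l$ is the Lie algebra of a maximal reductive subgroup of $H$. Then $\ad\g$ is algebraic, with reductive part $\ad\mathfrak l$ and unipotent radical $\ad(\h_u+\ug)$. By Mostow's theorem \cite{M1}, every semisimple element of $\ad\g$ is conjugate into $\ad\mathfrak l$ by an element of the unipotent radical of the corresponding algebraic group.

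Let $X\in\n$. By the above, the semisimple part of $\ad X$ equals $\ad A$ for some $A\in\g$ conjugate under $G$ to an element of $\h$. So the Killing field $A$ has a zero. Since $\ad X$ preserves $\n$ and is nilpotent on it, we have $[A,\n]=0$. Thus $A$ is invariant under the transitive group $N$, and therefore $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nil}\emph{(c)}]
By Lemmas~\ref{l:unip} and~\ref{l:adnil}, $\n$ is conjugate into $\s_++\ug$. This algebra is nilpotent, again by Lemma~\ref{l:adnil}. The first assertion follows.

Let $N$ be simply transitive. The algebra $\n+\ug$ is nilpotent. Regard its simply connected group $P$ as a unipotent algebraic group, and let $\tilde U\subset P$ be the subgroup with Lie algebra $\ug$. The group $P$ acts transitively on $M$ with connected stabiliser $P_o$. After complexification, the orbits of the base point under $N$ and under $\tilde U$ are open in the affine variety $P/P_o$. They are also closed, being orbits of unipotent groups. Hence
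\[
N\longrightarrow P/P_o\longleftarrow\tilde U/\tilde U_o
\]
are isomorphisms of algebraic varieties.

Now $I(M)=UH$. The group $U$ acts polynomially on $\tilde U/\tilde U_o$. So does $H$, since it acts through automorphisms of $\tilde U$ that preserve $\tilde U_o$. Hence every isometry is polynomial on $N$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\dg\subset\h$ be the algebra of skew-symmetric derivations of $\n$. The normaliser of $\n$ in $\g$ is $\n\oplus\dg$. By Lemmas~\ref{l:weights} and~\ref{l:adnil}, $U$ is transitive and $\n+\ug$ consists of ad-nilpotent elements.

Since $\dg$ normalises both $\n$ and $\ug$, the intersection $\dg\cap(\n+\ug)$ is an ideal of $\dg$. It acts on $\n$ by nilpotent endomorphisms. As in the proof of Lemma~\ref{l:fixed}, complete reducibility forces it to vanish. So $\n$ is its own normaliser in the nilpotent algebra $\n+\ug$, which means that $\n+\ug=\n$. As $U$ is transitive, $\ug=\n$. The claim now follows from Theorem~\ref{th:nil}(b).
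\end{proof}

\subsection{Example}\label{ss:sharp}

Let $M_1$ be the Lorentz nilmanifold whose Lie algebra has a basis $e,f,x,y$, with the only nonzero products
\[
[x,y]=e,\qquad \<e,f\>=\<x,x\>=\<y,y\>=1 .
\]
It is isometric to the oscillator group with its bi-invariant metric \cite[Section~3]{dBO}. So it is a symmetric space, and the Jacobi operator of a vector $X$ has the eigenvalue $\frac14\<X,e\>^2$.

Let $M$ be the product of $q$ copies of $M_1$. It has signature $(3q,q)$. Let $e_1,\dots,e_q$ be the copies of $e$, and let $\g=\h\oplus\pg$ be the eigenspace decomposition for the geodesic symmetry at $o$. The symmetry preserves $\ug$, so $W=\ug\cap\pg$. For $X\in\ug\cap\pg$, the Jacobi operator $-(\ad X)^2|_\pg$ is nilpotent. Hence $\<X,e_i\>=0$ for all $i$.

Thus the orbits of $U$ have codimension $q$. This is both the index of the metric and the dimension of $\n'\cap(\n')^\perp$, so both bounds in Theorem~\ref{th:nil}(a) are attained.\hfill$\diamondsuit$

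\section{Proof of Theorem 3: geodesic orbit spaces}\label{s:go}

\subsection{Invariant vector fields}

The following observation is familiar in Riemannian signature; see \cite{BN}.

\begin{lemma}\label{l:go}
Let $M$ be as in Theorem~\ref{th:go}. Every $\h$-fixed vector $\xi\in T_oM$ extends to a $G$-invariant Killing field, and $\xi\in W$.
\end{lemma}

\begin{proof}
The stabiliser of $o$ in $G$ is connected, so $\xi$ extends to a $G$-invariant vector field $\Xi$. Let $\gamma$ be a non-null geodesic, written as an orbit of a $1$-parameter subgroup of $G$. The orbit has constant speed, so its parameter is affine. By invariance, $\<\Xi,\gamma'\>$ is constant. Hence $\<\nabla_T\Xi,T\>=0$ for all non-null $T$, and by continuity for all $T$. So $\Xi\in\g$. Being $G$-invariant, $\Xi$ lies in the centre of $\g$, and hence in $\ug$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:go}]
By Lemmas~\ref{l:go} and~\ref{l:fixed} we have $W^\perp\subset W$, and $U$ is simply transitive if the isotropy is completely reducible. In the latter case $I(M)=U\rtimes H$, which proves (b).

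A vector $\xi\in W^\perp$ is $\h$-fixed, so it extends to a $G$-invariant Killing field $\Xi$. The linear form $K\mapsto\<\xi,K(o)\>$ on $\g$ vanishes on $\h+\ug$, and hence on $[\g,\g]$ by~\eqref{eq:der}. This means that the invariant $1$-form dual to $\Xi$ is closed. A Killing field whose dual form is closed is parallel. This proves (a).

In case (c), every $\h$-invariant subspace $V\subset T_oM$ is nondegenerate, since otherwise $V\cap V^\perp$ would define an invariant null distribution. So $T_oM$ is completely reducible. By (b) we have a reductive decomposition $\g=\h\oplus\ug$, in which $\ug'=[\ug,\ug]$ is nondegenerate.

We can now argue as in \cite{Gor} and \cite[Section~2]{CNWZ}. By the Geodesic Lemma \cite{DK}, for every non-null $X\in\ug'$ there is $A\in\h$ such that $\<[X+A,Y],X\>=0$ for all $Y\in\ug$. If $Y\perp\ug'$, then also $[A,Y]\perp\ug'$, and so $\<[Y,X],X\>=0$. By continuity this holds for all $X\in\ug'$. As $(\ug')^\perp$ generates $\ug$, the whole algebra $\ug$ acts on $\ug'$ by skew-symmetric endomorphisms.

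Let $\ug=\ug^1\supset\ug^2\supset\dots\supset\ug^k\ne0$ be the lower central series, with $\ug^{k+1}=0$. Suppose that $k\ge3$. For $Y\in\ug$, $X\in\ug^{k-1}\subset\ug'$ and $Z\in\ug^k$ we get
\[
\<[Y,X],Z\>=-\<X,[Y,Z]\>=0 .
\]
So the invariant subspace $\ug^k$ is totally isotropic, a contradiction.
\end{proof}

\subsection{Example}\label{ss:wave}

The metrics below are homogeneous plane waves \cite{BO}. They show that the $2$-step theorems of \cite{NW,CNWZ} do not hold for the full isometry group.

Let $J$ be a nilpotent Jordan block on the Euclidean space $\br^k$, $k\ge3$. Put $\n=\br f\oplus\br^k\oplus\br e$, where the only nonzero brackets are $[f,X]=JX$ for $X\in\br^k$. Let $e$ and $f$ be null and orthogonal to $\br^k$, with $\<e,f\>=1$. Then $N$ is a $k$-step nilpotent Lorentz group, and $\n'\subset\br^k$ is positive definite.

Take a second, abelian copy $\h_1=\{\hat w:w\in\br^k\}$ of $\br^k$, and extend the bracket to $\g_1=\n\oplus\h_1$ by
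\[
[\hat w,f]=w+\widehat{J^tw},\qquad [\hat w,X]=-\<w,X\>e,\qquad[\hat w,e]=0 .
\]
Then $\br^k\oplus\h_1\oplus\br e$ is a Heisenberg algebra, and $\ad f$ is a nilpotent derivation of it. So $\g_1$ is a nilpotent Lie algebra. The action of $\h_1$ on $\g_1/\h_1=\n$ is faithful and skew-symmetric. Hence $\g_1$ is an algebra of Killing fields on $N$.

For a Killing field $Z$ we have $\nabla_ZZ=-\frac12\operatorname{grad}\<Z,Z\>$. So its orbit through $o$ is a geodesic provided that $\<[Z,Y](o),Z(o)\>=0$ for all $Y\in\n$. Given $T=af+X+be$, take $Z=T+\hat w$ with $w=J^tX$. The inner product in question is then
\[
\<w-JX,X\>\ \text{ for }Y=f,\qquad a\<JY,X\>-a\<w,Y\>\ \text{ for }Y\in\br^k,
\]
and $0$ for $Y=e$. All of these vanish, so $N$ is a $GO$ manifold. Its product with a timelike line is a trans-Lorentz $GO$ nilmanifold with the same step and the same derived algebra.

By \cite[Theorem~2]{NW} and \cite[Theorem~1]{CNWZ}, a nilmanifold of index one or two with nondegenerate derived algebra that is $GO$ relative to translations and isometric automorphisms is at most $2$-step nilpotent. So these two spaces are not $GO$ relative to that group. In particular, the condition on derivations in the Corollary cannot be dropped.\hfill$\diamondsuit$

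\end{document}
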